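\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\nn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[MHD boundary layer with partial dissipation]{Gevrey well-posedness of the MHD boundary layer system with partial dissipation and no structural assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
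We prove that the MHD boundary layer system is locally well-posed for tangentially Gevrey data of index up to $3/2$ as soon as one of the viscosity and the resistivity is positive. No structural assumption is made, the dimension and the outer flow are arbitrary, and the data need only two normal derivatives. For positive viscosity the lifespan is uniform in the resistivity $\mu$, and the solutions converge to the non-resistive one at the rate $\sqrt\mu$. The Gevrey regularity is propagated along material surfaces. In coordinates adapted to these surfaces the system becomes local, and a direct energy estimate suffices.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible conducting fluid with viscosity $\nu\varepsilon$ and resistivity $\mu\varepsilon$ obeys the magnetohydrodynamic (MHD) equations
\[
\left\{
\begin{aligned}
&\partial_t\bm u+(\bm u\cdot\bm\nabla)\bm u-(\bm B\cdot\bm\nabla)\bm B+\bm\nabla\mathsf P=\nu\varepsilon\Delta\bm u,\\
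&\partial_t\bm B+(\bm u\cdot\bm\nabla)\bm B-(\bm B\cdot\bm\nabla)\bm u=\mu\varepsilon\Delta\bm B,\qquad \bm\nabla\cdot\bm u=\bm\nabla\cdot\bm B=0.
\end{aligned}
\right.
\]
As $\varepsilon\to0$, a layer of thickness $\sqrt\varepsilon$ forms along a perfectly conducting wall. Write $(x,z)\in\mathbb R^d_+=\mathbb R^{d-1}\times\mathbb R_+$ for the tangential and the stretched normal variables, and let $\nabla$ and $\dv$ act in $x$ only. The velocity $(u,w)$ and the magnetic field $(f,h)$ in the layer, with tangential parts $u,f\in\mathbb R^{d-1}$, are governed by (see \cite{GP,LXY,LX})
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&(\partial_t+u\cdot\nabla+w\partial_z-\nu\partial_z^2)u-(f\cdot\nabla+h\partial_z)f+\nabla\mathsf p=0,\\
&(\partial_t+u\cdot\nabla+w\partial_z-\mu\partial_z^2)f-(f\cdot\nabla+h\partial_z)u=0,\\
&\dv u+\partial_zw=\dv f+\partial_zh=0,\\
&(\nu u,\,w,\,\mu\partial_zf,\,h)|_{z=0}=0,\qquad (u,f)|_{z\to\infty}=(u^e,f^e),\\
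&(u,f)|_{t=0}=(u_0,f_0).
\end{aligned}
\right.
\end{equation}
The induction equation for $h$ follows from the one for $f$. The outer flow $(u^e,f^e,\mathsf p)$ depends on $(t,x)$ and satisfies Bernoulli's law
\begin{equation}\label{ber}
\partial_tu^e+u^e\cdot\nabla u^e-f^e\cdot\nabla f^e+\nabla\mathsf p=0,\qquad
\partial_tf^e+u^e\cdot\nabla f^e-f^e\cdot\nabla u^e=0.
\end{equation}
The difficulty of \eqref{mhd} is that $w=-\int_0^z\dv u$ and $h=-\int_0^z\dv f$ each cost one tangential derivative, while the diffusion acts only in $z$.

For $f=0$ and $\nu>0$ we have the Prandtl equation. In two dimensions it is solvable with finite regularity for monotone data \cite{OS,AWXY,MW}. For general data it is well-posed in the analytic class \cite{SC} and in Gevrey classes of index up to $2$ \cite{DG,LMY}, the value suggested by the instability in \cite{GD}.

For the MHD system, a non-vanishing tangential magnetic field can replace monotonicity. Under this hypothesis the two-dimensional problem is well-posed in Sobolev spaces. This was proved by Liu, Xie and Yang \cite{LXY} for $\nu,\mu>0$, by Liu, Wang, Xie and Yang \cite{LWXY} for $\mu=0$, and by Li and Xu \cite{LX} for $\nu=0$. If the field degenerates, the linearized system can be ill-posed in Sobolev spaces \cite{LXY2,LWXY,ZW}. Without structural assumption the basic result is that of Li and Yang \cite{LY}. For $d=2,3$, $\nu,\mu>0$ and zero outer flow, they obtain a unique local solution from compatible data that are tangentially Gevrey of index $\sigma\in(1,3/2]$ and have eight weighted normal derivatives. Small two-dimensional solutions in the class $3/2$ are global \cite{TW}. The proof in \cite{LY} uses both diffusions, and its constants degenerate with either of them. We know of no Gevrey theory without structural assumption when $\mu=0$ or $\nu=0$.

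This paper treats the whole range $\nu,\mu\ge0$, $\nu+\mu>0$. We begin with zero outer flow. The data are taken in the following space.

\begin{definition}
Let $\sigma\ge1$, $\rho>0$ and $\Lambda=\comi{D_x}^{1/\sigma}$. The space $X_{\rho,\sigma}$ consists of the functions $F$ with
\[
\norm F_{X_{\rho,\sigma}}=\sum_{j\le2}\norm{e^{\rho\Lambda}\partial_z^jF}_{L^2(\mathbb R^d_+)}<\infty.
\]
\end{definition}

When $\nu\mu=0$, smoothness in $x$ at fixed $z$ is not propagated, and the conclusion of \cite{LY} is false as stated (Proposition \ref{prloss}). What is propagated is regularity along the material surfaces $z=Z(t,x,y)$ that start from the planes $z=y$. They are defined by
\begin{equation}\label{Z}
\partial_tZ+u(t,x,Z)\cdot\nabla Z=w(t,x,Z),\qquad Z|_{t=0}=y.
\end{equation}
Throughout the paper we put
\[
h_0=-\int_0^z\dv f_0\,d\tilde z,\qquad A=\operatorname{diag}(\nu I,\mu I),\qquad
\varphi(y)=\begin{cases}y/(1+y)&\text{if }\nu>0,\\ 1&\text{if }\nu=0.\end{cases}
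\]

\begin{definition}\label{defsol}
A \emph{Gevrey solution} of index $\sigma$ on $[0,T]$ is an almost everywhere solution of \eqref{mhd} for which \eqref{Z} has a solution $Z=\int_0^ye^{-\ell}d\tilde y$ with the following property. Regard $U=(u,f)$ and $g=e^{\ell}(h-f\cdot\nabla Z)$ as functions of $(t,x,y)$. Then, for some $\rho>0$,
\begin{equation}\label{class}
\begin{gathered}
e^{\rho\Lambda}(F,\partial_yF,\varphi\partial_y^2F)\in L^\infty_tL^2_{x,y}\quad\text{for }F=U,\ \ell,\ g-h_0(x,y),\\
e^{\rho\Lambda}\partial_yU\in L^\infty_{t,y}L^2_x,\qquad
e^{\rho\Lambda}A^{1/2}\partial_y^2U,\ \ e^{\rho\Lambda}\varphi A^{1/2}\partial_y^3U\in L^2_{t,x,y}.
\end{gathered}
\end{equation}
\end{definition}

Our main result is the following.

\begin{theorem}\label{th1}
Let $d\ge2$, $1\le\sigma\le3/2$, $0<\rho_0\le1$, and let $\nu,\mu\ge0$ with $\nu+\mu>0$. Suppose that the outer flow is zero and that
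\[
\mathcal N=\norm{(u_0,f_0)}_{X_{2\rho_0,\sigma}}+\norm{\comi ze^{2\rho_0\Lambda}f_0}_{L^2}<\infty .
\]
Assume $u_0|_{z=0}=0$ if $\nu>0$, and $\partial_zf_0|_{z=0}=0$ if $\nu=0$. Then \eqref{mhd} has a unique Gevrey solution of index $\sigma$ on some interval $[0,T]$, and \eqref{class} holds with $\rho=\rho_0/2$. On sets of data bounded in the norm $\mathcal N$, the time $T$ is uniform and $e^{\rho\Lambda}U\in L^\infty_tL^2_{x,y}$ is a Lipschitz function of the data.
\end{theorem}

All data allowed in \cite{LY} satisfy these hypotheses for some $\rho_0$. The next theorem connects the resistive and non-resistive problems.

\begin{theorem}\label{th2}
Fix $\nu>0$, $\mu_*>0$ and data as in Theorem \ref{th1}. Then $T$ and the bounds in \eqref{class} can be taken independent of $\mu\in[0,\mu_*]$, and the corresponding solutions satisfy
\[
\sup_{0\le t\le T}\big\|e^{\rho\Lambda}(U^\mu-U^0,\ \ell^\mu-\ell^0,\ g^\mu-g^0)\big\|_{L^2}\le C\sqrt\mu .
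\]
\end{theorem}

A general outer flow is allowed if the data approach it at a Gaussian rate.

\begin{theorem}\label{th3}
Let $d,\sigma,\rho_0,\nu,\mu$ and the conditions at $z=0$ be as in Theorem \ref{th1}. Suppose that \eqref{ber} holds, that $e^{2\rho_0\Lambda}(u^e,f^e,\nabla\mathsf p)\in L^\infty(0,T_0;L^2(\mathbb R^{d-1}))$, and that
\[
e^{2\rho_0(\Lambda+z^2)}\partial_z^j\big(u_0-u^e(0),\,f_0-f^e(0)\big)\in L^2(\mathbb R^d_+),\qquad j\le2.
\]
Then the existence and uniqueness in Theorem \ref{th1}, and Theorem \ref{th2}, hold for some $\rho>0$, with \eqref{class} adapted as in Section \ref{secout}.
\end{theorem}

The proofs rest on one observation. In the variables $(t,x,y)$ the normal velocity disappears, and the transversal field $g$ obeys a transport equation whose source contains only one tangential derivative. Thus $(u,f,\ell,g)$ solves a local system, \eqref{loc} below.

The coordinate $y$ goes back to Zakharov's work on the Benney equations \cite{Za}; see also \cite{DM}. Renardy and Wang \cite{RW} used fully Lagrangian coordinates for an elastic boundary layer without dissipation, which is closely related to the case $\nu=\mu=0$. The unknown $\ell$ does the work of the auxiliary function of \cite{DG,LMY}. The device of measuring three groups of unknowns at three levels of regularity, so that only $2/3$ of a derivative is lost, is taken from \cite{LY}.

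We do not prove that the index $3/2$ is optimal (see Remark \ref{remmode}), and our bounds are not uniform as $\nu\to0$. For $\nu,\mu>0$, the paper \cite{LY} also gives Gevrey regularity at fixed $z$, which we do not recover for our rougher data.

Section \ref{seczero} contains the proofs of Theorems \ref{th1} and \ref{th2}, and Section \ref{secout} that of Theorem \ref{th3}. Section \ref{seclast} discusses the solution space and the index.

\section{MHD boundary layer with zero outer flow}\label{seczero}

After rescaling $z$, $w$ and $h$ by a constant, we are in one of two cases:
\[
\text{(V)}\quad \nu=1,\ \ 0\le\mu\le\mu_*;\qquad\qquad \text{(I)}\quad \nu=0,\ \ \mu=1 .
\]

\noindent{\bf Notations.} A subscript $y$ denotes $\partial_y$. For a pair $W=(W^u,W^f)$ we put $W^\sharp=(W^f,W^u)$. We write $(W^+,W^-)=(W^u,W^f)$ in case (V) and $(W^+,W^-)=(W^f,W^u)$ in case (I), so that the $+$ component always has diffusivity $1$. Constants $C$, and those implicit in $\lesssim$, depend only on $d,\sigma,\rho_0,\mu_*$. Constants $C_R$ may depend also on $R$. None of them depends on $\mu$ or on the parameter $\gamma$ below.

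\subsection{Material coordinates}

Put $D=\partial_t+u\cdot\nabla$ and $a=e^\ell$, and consider for $y>0$ the system
\begin{equation}\label{loc}
\left\{
\begin{aligned}
&Du-\nu a\partial_y(au_y)=f\cdot\nabla f+gf_y,\\
&Df-\mu a\partial_y(af_y)=f\cdot\nabla u+gu_y,\\
&D\ell=\dv u,\qquad Dg=-\mu a\dv(af_y),\\
&(\nu u,\mu f_y)|_{y=0}=0,\qquad (u,f,\ell,g)|_{t=0}=(u_0,f_0,0,h_0).
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{leeq}
Gevrey solutions of \eqref{mhd} correspond to solutions of \eqref{loc} in the class \eqref{class} through
\[
J=e^{-\ell},\qquad Z=\int_0^yJ\,d\tilde y,\qquad w=DZ,\qquad h=f\cdot\nabla Z+Jg .
\]
\end{lemma}

\begin{proof}
Since $\ell$ is bounded, $y\mapsto Z$ is bi-Lipschitz on $\mathbb R_+$. The Eulerian derivatives $\partial_z$, $\nabla$, $\partial_t$ become $a\partial_y$, $\nabla-(\nabla Z)a\partial_y$, $\partial_t-(\partial_tZ)a\partial_y$. Hence the two transport operators in \eqref{mhd} become $D$ and $f\cdot\nabla+g\partial_y$, and the equations for $u$ and $f$ correspond. The two Eulerian divergences, multiplied by $J$, become
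\[
\partial_tJ+\dv(Ju)\qquad\text{and}\qquad\Theta=\dv(Jf)+\partial_y(Jg).
\]
The first vanishes if and only if $D\ell=\dv u$. Given this, the equation for $f$ reads
\[
\partial_t(Jf)+\sum_i\partial_{x_i}(Ju_if-Jf_iu)=\partial_y(Jgu+\mu af_y)-\Theta u .
\]
The sum is divergence free by antisymmetry. Therefore
\[
\partial_t\Theta+\dv(u\Theta)=\partial_yE,\qquad E=\partial_t(Jg)+\dv(uJg)+\mu\dv(af_y),
\]
and $E=0$ is the equation for $g$ in \eqref{loc}.

If \eqref{loc} holds, then $E=0$ and $\Theta|_{t=0}=0$. The $L^2_x$ estimate at fixed $y$ gives $\Theta=0$. The trace of $g$ on $y=0$ solves a homogeneous transport equation with zero data, so $h=w=0$ on the wall. Conversely, if \eqref{mhd} holds, then $\Theta=0$ and $E$ is independent of $y$. Since $g=0$ and $\mu f_y=0$ on $y=0$, we get $E=0$.
\end{proof}

\subsection{A priori estimate}

Let $\gamma\ge1$ be large, and set
\[
\rho(t)=\rho_0-\gamma t,\qquad T=\frac{\rho_0}{2\gamma},\qquad M_p=\Lambda^pe^{\rho(t)\Lambda}.
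\]
We use four norms in space:
\begin{gather*}
\norm F_p=\norm{M_pF}_{L^2_{x,y}},\qquad |F|_p=\norm{M_pF}_{L^\infty_yL^2_x},\\
[F]_p=\norm F_p+\norm{\varphi F_y}_{p-1},\qquad \nn F_p=\norm F_p+[F_y]_{p-1}.
\end{gather*}
Note that $[F]_p\le\nn F_p$. A second subscript $2$ or $\infty$ indicates the $L^2$ or $L^\infty$ norm in $t\in[0,T]$. A second subscript $*$ indicates the combination
\[
\norm F_{p,*}=\norm F_{p,\infty}+\gamma^{1/2}\norm F_{p+1/2,2},
\]
and likewise for $[\,\cdot\,]$ and $\nn{\cdot}$. Since $\sigma\le3/2$, a tangential derivative costs at most $3/2$ in the index of each norm. This is the only use of the upper bound on $\sigma$. We fix
\[
s_0=d+2,\qquad q=s_0+2,\qquad s=q+6,
\]
and define
\[
\mathcal X(U)=\nn U_{s,*}+\nn{A^{1/2}U_y}_{s,2}+|U_y|_{q,\infty}.
\]
With $U_0=(u_0,f_0)$, the hypotheses on the data give
\begin{equation}\label{data}
\nn{U_0}_s+|\partial_yU_0|_q+\norm{\partial_yh_0}_s+\sum_{j\le2}|\partial_y^jh_0|_{s+2}\lesssim\mathcal N .
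\end{equation}

We solve \eqref{loc} by iteration. Given $U=(u,f)$, define $\ell$ and then $g$ by
\begin{equation}\label{lg}
D\ell=\dv u,\qquad Dg=-\mu\Gamma,\qquad(\ell,g)|_{t=0}=(0,h_0),
\end{equation}
where
\[
P=(a^2-1)U_y,\qquad K=U_y+P,\qquad\Gamma=a\dv(af_y)=\dv K^f-K^f\cdot\nabla\ell .
\]
Then define $V$ by
\begin{equation}\label{V}
\left\{
\begin{aligned}
&\mathcal LV:=DV-f\cdot\nabla V^\sharp-AV_{yy}=gU_y^\sharp+AQ,\\
&(\nu V^u,\mu V^f_y)|_{y=0}=0,\qquad V|_{t=0}=U_0,
\end{aligned}
\right.
\end{equation}
where
\begin{equation}\label{Q}
Q=a\partial_y(aU_y)-U_{yy}=P_y-\ell_yK=(a^2-1)U_{yy}+\ell_yK .
\end{equation}
A fixed point $V=U$ solves \eqref{loc}.

\begin{assumption}\label{ass}
We have $R\ge1+\mathcal N$, $\mathcal X(U)\le R$, and $(\nu u,\mu f_y)|_{y=0}=0$.
\end{assumption}

\begin{theorem}\label{thap}
Under Assumption \ref{ass}, if $\gamma\ge C_R$, the problems \eqref{lg} and \eqref{V} have unique solutions on $[0,T]$, and
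\[
\mathcal X(V)\le C\mathcal N+C_R\gamma^{-1/4}.
\]
\end{theorem}

\begin{remark}
The decrease of $\rho(t)$ gains one unit of index. We measure $U$, $\ell$ and $g$ at the indices $s$, $s-\frac12$ and $s-1$. This matches the three couplings in \eqref{loc}. The unknown $\ell$ is driven by $\nabla U$, the unknown $g$ by $\nabla\ell$ and $\mu\nabla f_y$, and $U$ by $g$ with no derivative.
\end{remark}

Theorem \ref{thap} follows from Propositions \ref{prlg}--\ref{prinf} below.

\subsection{Products and linear equations}

Integration in $y$ gives
\begin{equation}\label{emb}
|F|_{p-1/2}\lesssim\norm F_p+\norm{F_y}_{p-1},\qquad|\varphi^{1/2}F|_{p-1/2}\lesssim[F]_p ,
\end{equation}
and, when $F|_{y=0}=0$,
\begin{equation}\label{hardy}
|F/\varphi|_p\lesssim|F|_p+|F_y|_p,\qquad|\varphi^{-1/2}F|_p\lesssim|F|_p+\norm{F_y}_p .
\end{equation}
Write $FG=\Pi(F,G)+\Pi(G,F)$, where $\Pi(F,G)$ is the part of the product in which $F$ has the smaller tangential frequency. The symbol $\lambda(k)=\comi k^{1/\sigma}$ of $\Lambda$ is subadditive, and $\comi k\lambda^{-s_0}\in L^2(\mathbb R^{d-1})$. So Young's inequality gives, for $p\ge0$ and each $y$,
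\begin{equation}\label{para}
\norm{M_p\Pi(F,G)}_{L^2_x}\lesssim\norm{M_{s_0}F}_{L^2_x}\norm{M_pG}_{L^2_x}.
\end{equation}
Consequently, for $p\ge s_0$,
\begin{equation}\label{p0}
\begin{gathered}
\norm{FG}_p\lesssim|F|_p\norm G_p,\qquad|FG|_p\lesssim|F|_p|G|_p,\\
\norm{FG}_p\lesssim|F|_{s_0}\norm G_p+\norm F_p|G|_{s_0}.
\end{gathered}
\end{equation}
By \eqref{data}, multiplication by $h_0$ or $\nabla h_0$ is thus bounded in all four norms for $s_0+2\le p\le s$.

\begin{lemma}
For $p\ge s_0+3$,
\begin{align}
[FG]_p&\lesssim[F]_p\nn G_{p+1/2},\label{p1}\\
\nn{FG}_p&\lesssim\nn F_p|G|_{s_0}+\nn F_{p-1/2}\nn G_p.\label{p2}
\end{align}
In particular $\nn{FG}_{p,*}\lesssim\nn F_{p,*}\nn G_{p,*}$.
\end{lemma}

\begin{proof}
By \eqref{p0}, $[FG]_p\lesssim[F]_p|G|_p+|\varphi F|_{p-1}\norm{G_y}_{p-1}$. Now \eqref{emb} gives \eqref{p1}. Next, Leibniz' rule, \eqref{para} and \eqref{emb} give
\begin{align*}
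\nn{\Pi(G,F)}_p&\lesssim|G|_{s_0}\nn F_p+\big(\norm{G_y}_{s_0}+\norm{\varphi G_{yy}}_{s_0}\big)|F|_{p-1}+|\varphi G_y|_{s_0}\norm{F_y}_{p-2}\\
&\lesssim|G|_{s_0}\nn F_p+\nn G_{s_0+2}\nn F_{p-1/2}.
\end{align*}
Exchanging $F$ and $G$, we also get $\nn{\Pi(F,G)}_p\lesssim\nn F_{p-1/2}\nn G_p$.
\end{proof}

All our energy estimates are instances of the next lemma.

\begin{lemma}\label{leen}
Let $s_0+1\le p\le s$, let $c_i$ be real symmetric matrices with $|c_i|_{p-1/2,\infty}\le L$, and let $B=\operatorname{diag}(\kappa_j)$ with $0\le\kappa_j\le1+\mu_*$. Consider
\[
\partial_tF+\sum_ic_i\partial_{x_i}F-BF_{yy}=G+B^{1/2}H_y .
\]
On $y=0$, each component with $\kappa_j>0$ satisfies either $F_j=0$ or, in the weak sense, the natural condition $\sqrt{\kappa_j}\,\partial_yF_j+H_j=0$. If $\gamma\ge C(1+L)$, the solution satisfies
\[
\norm F_{p,*}+\norm{B^{1/2}F_y}_{p,2}\lesssim\norm{F(0)}_p+\gamma^{-1/2}\norm G_{p-1/2,2}+\norm H_{p,2}.
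\]
\end{lemma}

\begin{proof}
We first bound the symbol of the commutator $[M_p,c_i]\partial_{x_i}$. If $|k-l|\le|l|/2$, the mean value theorem and $|\nabla\lambda|\le\lambda/\comi k$ give
\[
|M_p(k)-M_p(l)|\,|l|\lesssim\lambda(k)^{1/2}\,\comi{k-l}e^{\rho\lambda(k-l)}M_{p+1/2}(l).
\]
If $|k-l|>|l|/2$, then
\[
M_p(l)|l|\lesssim|k-l|M_p(l),\qquad M_p(k)|l|\lesssim\lambda(k)^{1/2}M_{p-1/2}(k-l)\comi le^{\rho\lambda(l)}.
\]
Young's inequality and the symmetry of $c_i$ now yield $|(M_p(c_i\partial_{x_i}F),M_pF)_{L^2}|\lesssim L\norm F^2_{p+1/2}$. There is no boundary term, so
\begin{multline*}
\frac12\frac d{dt}\norm F_p^2+(\gamma-CL)\norm F_{p+1/2}^2+\norm{B^{1/2}F_y}_p^2\\
\le\norm G_{p-1/2}\norm F_{p+1/2}+\norm H_p\norm{B^{1/2}F_y}_p ,
\end{multline*}
and the estimate follows. To justify the computation, apply the projection onto $|k|\le n$ to the equation and the data. The transport term is then a bounded operator, and the estimate holds uniformly in $n$. The limit $n\to\infty$ gives a solution, which is unique by the $L^2$ estimate.
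\end{proof}

\begin{lemma}\label{lelin}
Let $\nn U_{s,\infty}\le R$ and $\gamma\ge C_R$.

\emph{(i)} If $s-1\le p\le s$, the solution of $DF=G$ satisfies
\[
\nn F_{p,*}\lesssim\nn{F(0)}_p+\gamma^{-1/2}\nn G_{p-1/2,2}.
\]

\emph{(ii)} Suppose that $S$ has two decompositions
\[
S=G_0+A^{1/2}\partial_yH_0=G_1+A^{1/2}H_1,\qquad \mu H_0^f|_{y=0}=0,\qquad G_1^+=0 .
\]
Then the solution of $\mathcal LV=S$ with the initial and boundary conditions of \eqref{V} satisfies
\begin{multline*}
\nn V_{s,*}+\nn{A^{1/2}V_y}_{s,2}\lesssim\nn{U_0}_s+\gamma^{-1/2}\big(\norm{G_0}_{s-1/2,2}+\nn{G_1}_{s-1/2,2}\big)\\
+\norm{H_0}_{s,2}+[H_1]_{s-1,2}.
\end{multline*}
\end{lemma}

\begin{proof}
\emph{Step 1: normal derivatives for one component.} Let $s-1\le p\le s$ and
\[
(\partial_t+b\cdot\nabla-\kappa\partial_y^2)F=G+\sqrt\kappa H
\]
in one of the following situations:
\begin{enumerate}
\item[(a)] $\kappa=0$ and $b=u$;
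\item[(b)] $\kappa=1$, $b=0$, $G=0$, and $F$ satisfies the boundary condition of $V^+$;
\item[(c)] case (V), with $\kappa=\mu>0$, $b=u$ and $F_y|_{y=0}=0$.
\end{enumerate}
Put $\tilde G=G_y-b_y\cdot\nabla F$. We claim that
\begin{equation}\label{nor}
[F_y]_{p-1,*}+\sqrt\kappa[F_{yy}]_{p-1,2}\lesssim[F_y(0)]_{p-1}+\gamma^{-1/2}[\tilde G]_{p-3/2,2}+[H]_{p-1,2}.
\end{equation}
The function $F_y$ solves the same equation with source $\tilde G+\sqrt\kappa H_y$. If $F$ satisfies the Neumann condition, then $F_y$ vanishes on $y=0$. If $F$ satisfies the Dirichlet condition, which occurs only in (b), then $F_y$ satisfies the natural condition. Lemma \ref{leen} at the index $p-1$ bounds $\norm{F_y}_{p-1,*}+\sqrt\kappa\norm{F_{yy}}_{p-1,2}$ by the right side of \eqref{nor}.

Next, $W=\varphi F_y$ solves
\[
(\partial_t+b\cdot\nabla-\kappa\partial_y^2)W=\varphi\tilde G+\sqrt\kappa\tilde H,\qquad
\tilde H=\varphi H_y-\sqrt\kappa(2\varphi'F_{yy}+\varphi''F_y).
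\]
In (b) and (c), both $W$ and $\varphi\tilde G$ vanish on $y=0$. Hence $W_y$ satisfies the natural condition when $\kappa>0$, and its source is $\partial_y(\varphi\tilde G)-\varphi b_y\cdot\nabla F_y+\sqrt\kappa\tilde H_y$. By \eqref{emb} and \eqref{p0},
\[
\norm{\varphi b_y\cdot\nabla F_y}_{p-5/2}\lesssim R\norm{F_y}_{p-1}.
\]
Lemma \ref{leen} at the index $p-2$, together with the bound already obtained for $F_y$, proves \eqref{nor}. We also record that, by \eqref{p1},
\begin{equation}\label{com}
[U_y\nabla F]_{p-3/2}\lesssim R\nn F_{p+1/2}.
\end{equation}

\emph{Step 2: the estimates.} Assertion (i) follows from Lemma \ref{leen}, \eqref{nor} and \eqref{com}.

For (ii), Lemma \ref{leen} with the first decomposition bounds $\norm V_{s,*}+\norm{A^{1/2}V_y}_{s,2}$. We apply \eqref{nor} to $V^+$ in situation (b), with $H=H_1^+-u\cdot\nabla V^++f\cdot\nabla V^-$. By \eqref{p1},
\[
[U\nabla V]_{s-1,2}\lesssim R\nn V_{s+1/2,2}\le R\gamma^{-1/2}\nn V_{s,*}.
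\]
We apply \eqref{nor} to $V^-$ in situation (a) or (c), with $G=G_1^-+f\cdot\nabla V^+$ and $H=H_1^-$. By \eqref{com} and \eqref{p1},
\[
[\tilde G]_{s-3/2}\lesssim\nn{G_1}_{s-1/2}+R\big(\nn V_{s+1/2}+\nn{V_y^+}_s\big).
\]
Every term containing $V$ on the right thus carries the factor $R\gamma^{-1/2}$, and is absorbed.

\emph{Step 3: justification.} We again work with the problem projected onto $|k|\le n$. The projection commutes with $\partial_y$ and $\varphi$. The projected problem is a perturbation, bounded in the norm $\nn\cdot$, of one-dimensional heat equations or of $\partial_tF=0$. For the heat equation, $L^2$ maximal regularity applied first to $F$ and then to $W=\varphi F_y$ shows that all the norms above are finite. It requires $u_0|_{y=0}=0$ in case (V) and $\partial_yf_0|_{y=0}=0$ in case (I), as assumed. The estimates are uniform in $n$ and pass to the limit.
\end{proof}

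\subsection{Estimates on $\ell$ and $g$}

Put $\beta=g-h_0$.

\begin{proposition}\label{prlg}
Under Assumption \ref{ass}, for $\gamma\ge C_R$,
\begin{gather}
\nn\ell_{s-1/2,*}+\nn{a^2-1}_{s-1/2,*}+\nn{A^{1/2}P}_{s,2}\le C_R\gamma^{-1},\label{e1}\\
\nn{A^{1/2}K}_{s,2}+|K|_{q,\infty}+\sqrt\mu\,\nn\Gamma_{s-3/2,2}+\nn\beta_{s-1,*}\le C_R.\label{e2}
\end{gather}
Moreover $g|_{y=0}=0$, and $g_y=\theta_1+\sqrt\mu\,\theta_2$ with
\begin{equation}\label{e3}
|\ell_y|_{q,\infty}+|\theta_1|_{q,\infty}+\norm{\theta_2}_{q,\infty}\le C_R .
\end{equation}
In case \emph{(I)}, $\theta_2=0$. In case \emph{(V)}, $\ell|_{y=0}=0$ and
\begin{equation}\label{e4}
\norm{\ell_y}_{s-1/2,2}\le C_R .
\end{equation}
\end{proposition}

\begin{proof}
We have $\nn{\dv u}_{s-1,2}\lesssim R\gamma^{-1/2}$, so Lemma \ref{lelin}(i) gives the bound on $\ell$. The algebra property gives the bound on $a^2-1=e^{2\ell}-1$. By \eqref{p2},
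\[
\nn{A^{1/2}P}_{s,2}\lesssim\nn{a^2-1}_{s,2}|U_y|_{s_0,\infty}+\nn{a^2-1}_{s-1/2,\infty}\nn{A^{1/2}U_y}_{s,2}.
\]
This proves \eqref{e1} and, with \eqref{p0}, the bounds on $K$. In the same way,
\[
\sqrt\mu\,\nn\Gamma_{s-3/2,2}\lesssim\big(1+\nn{\nabla\ell}_{s-2,\infty}\big)\nn{A^{1/2}K}_{s,2}+\nn{\nabla\ell}_{s-3/2,2}|K|_{s_0,\infty}\le C_R .
\]
Lemma \ref{lelin}(i), applied to $D\beta=-u\cdot\nabla h_0-\mu\Gamma$ with $p=s-1$, completes \eqref{e2}. The traces of $g$ and, in case (V), of $\ell$ vanish because they solve homogeneous transport equations with zero data.

In case (I) we have $\varphi=1$, and \eqref{e3} with $\theta_2=0$ follows from \eqref{emb}. In case (V) the velocity vanishes on the wall. So \eqref{emb} and \eqref{hardy} give, for any $F$,
\begin{equation}\label{wall}
|\partial_y(u\cdot\nabla F)|_q\lesssim|u_y|_q|\nabla F|_q+|u/\varphi|_q|\varphi\nabla F_y|_q\le C_R\nn F_{q+3}.
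\end{equation}
For $F=h_0$ the left side is at most $C_R$. Also $|\dv u_y|_{q,2}\lesssim R$. Hence \eqref{e3} follows from
\begin{gather*}
\ell_y=\int_0^t\big(\dv u_y-\partial_y(u\cdot\nabla\ell)\big)d\tau,\\
\theta_1=\partial_yh_0-\int_0^t\partial_y(u\cdot\nabla g)\,d\tau,\qquad\theta_2=-\int_0^t\sqrt\mu\,\Gamma_y\,d\tau,
\end{gather*}
because $\rho(t)$ is decreasing. Finally $D\ell_y=\dv u_y-u_y\cdot\nabla\ell$. By \eqref{p0}, the norm $\norm\cdot_{s-3/2,2}$ of the right side is at most
\[
C\big(1+|\nabla\ell|_{s_0,\infty}\big)\norm{u_y}_{s,2}+C|u_y|_{s_0,\infty}\norm\ell_{s,2}\le C_R .
\]
Lemma \ref{leen} at the index $s-1$ gives \eqref{e4}.
\end{proof}

\subsection{Tangential and normal derivatives of $V$}

\begin{proposition}\label{prV}
Under Assumption \ref{ass}, for $\gamma\ge C_R$,
\[
\nn V_{s,*}+\nn{A^{1/2}V_y}_{s,2}\le C\mathcal N+C_R\gamma^{-1/2}.
\]
\end{proposition}

\begin{proof}
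We decompose $S=gU_y^\sharp+AQ$ as in Lemma \ref{lelin}(ii). It suffices to bound the norms of $G_0,G_1$ by $C_R$ and those of $H_0,H_1$ by $C_R\gamma^{-1/2}$.

\emph{First decomposition.} By \eqref{p0} and \eqref{e2},
\[
\norm{gU_y}_{s-1/2,2}\lesssim\big(\mathcal N+|\beta|_{s_0,\infty}\big)\norm{U_y}_{s-1/2,2}+\norm\beta_{s-1/2,2}|U_y|_{s_0,\infty}\le C_R ,
\]
so $gU_y^\sharp$ goes into $G_0$. We use $Q=P_y-\ell_yK$, and put $A^{1/2}P$ into $H_0$ by \eqref{e1}. In case (V) the term $A\ell_yK$ goes into $G_0$, since \eqref{e2}--\eqref{e4} give
\[
\norm{A\ell_yK}_{s-1/2,2}\lesssim|\ell_y|_{s_0,\infty}\norm{A^{1/2}K}_{s,2}+\norm{\ell_y}_{s-1/2,2}|K|_{s_0,\infty}\le C_R .
\]
In case (I) only $K^f$ occurs, and we write
\[
\ell_yK^f=\Pi(\ell_y,K^f)-\Pi(K^f_y,\ell)+\partial_y\Pi(K^f,\ell).
\]
By \eqref{para}, the norm $\norm\cdot_{s-1/2,2}$ of the first two terms is at most
\[
C|\ell_y|_{s_0,\infty}\norm{K^f}_{s,2}+C|K^f_y|_{s_0,2}\norm\ell_{s-1/2,\infty}\le C_R,
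\]
where we used \eqref{emb} with $\varphi=1$. They go into $G_0$. The function $\Pi(K^f,\ell)$ goes into $H_0$: it vanishes on $y=0$, and $\norm{\Pi(K^f,\ell)}_{s,2}\lesssim|K|_{s_0,\infty}\norm\ell_{s,2}\le C_R\gamma^{-1}$.

\emph{Second decomposition.} Take
\[
G_1^-=gU_y^+,\qquad H_1^+=gU_y^-+Q^+,\qquad H_1^-=(A^{1/2}Q)^- .
\]
By \eqref{p2} and \eqref{p1} respectively,
\begin{align*}
\nn{gU_y^+}_{s-1/2,2}&\lesssim\nn\beta_{s-1/2,2}|U_y|_{s_0,\infty}+\big(\mathcal N+\nn\beta_{s-1,\infty}\big)\nn{U_y^+}_{s,2}\le C_R,\\
[gU_y^-]_{s-1,2}&\lesssim[U_y]_{s-1,\infty}\big(\mathcal NT^{1/2}+\nn\beta_{s-1/2,2}\big)\le C_R\gamma^{-1/2}.
\end{align*}
Finally $Q=\partial_y(P-\ell K)+\ell K_y$. We use \eqref{p2} for $\ell K$ and \eqref{p1} for $\ell K_y$, and obtain
\[
[A^{1/2}Q]_{s-1,2}\lesssim\nn{A^{1/2}P}_{s,2}+\nn\ell_{s-1/2,*}\big(|K|_{s_0,\infty}+\nn{A^{1/2}K}_{s,2}\big)\le C_R\gamma^{-1}.\qedhere
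\]
\end{proof}

\subsection{Uniform bound on the first normal derivative}

In case (V) the energy norms do not bound $V_y$ in $L^\infty_{t,y}$ near the wall. We use the heat kernel instead. Tangential derivatives may be lost here, since $q$ is much smaller than $s$.

\begin{proposition}\label{prinf}
Under Assumption \ref{ass}, for $\gamma\ge C_R$, we have $|V_y|_{q,\infty}\le C\mathcal N+C_R\gamma^{-1/4}$.
\end{proposition}

\begin{proof}
In case (I) this follows from \eqref{emb} and Proposition \ref{prV}. Consider case (V). Let $E_D(t)$ and $E_N(t)$ be the Dirichlet and Neumann heat semigroups on $\mathbb R_+$. Both satisfy, also for $L^2_x$-valued functions,
\begin{equation}\label{heat}
\norm{E(t)}_{L^\infty\to L^\infty}\le1,\quad\norm{E(t)}_{L^2\to L^\infty}\lesssim t^{-1/4},\quad\norm{\partial_yE(t)}_{L^2\to L^\infty}\lesssim t^{-3/4}.
\end{equation}
Moreover $\partial_yE_N=E_D\partial_y$ on $H^1$, and $\partial_yE_D=E_N\partial_y$ on $H^1_0$.

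Since $a=1$ on the wall, the last form of $Q$ in \eqref{Q}, together with \eqref{hardy} and \eqref{e3}, gives
\[
\norm Q_q\lesssim|(a^2-1)/\varphi|_q\norm{\varphi U_{yy}}_q+\norm{\ell_y}_q|K|_q\le C_R .
\]
Thus the right side of
\[
(\partial_t-\partial_y^2)V^u=-u\cdot\nabla V^u+f\cdot\nabla V^f+gf_y+Q^u
\]
is bounded by $C_R$ in $\norm\cdot_{q,\infty}$. Duhamel's formula and \eqref{heat} give $|V^u_y|_{q,\infty}\le C\mathcal N+C_RT^{1/4}$.

Next, $(\partial_t-\mu\partial_y^2)V^f=\Sigma+\mu Q^f$ with $\Sigma=-u\cdot\nabla V^f+f\cdot\nabla V^u+gu_y$. We have $\Sigma_y=\Sigma_1+\sqrt\mu\,\theta_2u_y$, where
\[
\Sigma_1=-\partial_y(u\cdot\nabla V^f)+f_y\cdot\nabla V^u+f\cdot\nabla V^u_y+\theta_1u_y+(\varphi^{-1/2}g)(\varphi^{1/2}u_{yy}).
\]
By \eqref{emb}, $|\nabla V_y^u|_{q,2}+|\varphi^{1/2}u_{yy}|_{q,2}\le C_R$. With \eqref{wall}, \eqref{hardy} and \eqref{e3}, this shows that
\[
|\Sigma_1|_{q,2}+\norm{\theta_2u_y}_{q,\infty}\le C_R .
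\]
We apply the three bounds in \eqref{heat} to $\Sigma_1$, $\sqrt\mu\,\theta_2u_y$ and $\mu Q^f$ respectively, and get
\[
|V^f_y|_{q,\infty}\le C\mathcal N+C_R\big(T^{1/2}+\mu^{1/4}T^{3/4}+\mu^{1/4}T^{1/4}\big).
\]
For $\mu=0$ the same bound follows by integration in time. Since $T\le\gamma^{-1}$, the proof is complete.
\end{proof}

\subsection{Difference of two solutions}

By Theorem \ref{thap} we can fix $R=C(1+\mathcal N)$ such that $\mathcal X(U)\le R$ implies $\mathcal X(V)\le R$ whenever $\gamma\ge C_R$.

Let $(U,\ell,g,V)$ be as in that theorem, and let $I=[t_0,t_1]\subset[0,T]$. In this subsection the norms are taken on $I$, with a parameter $\gamma_1$ in place of $\gamma$ and with a radius $\rho_1-\gamma_1(t-t_0)$ that lies in $(0,\rho(t)]$. The bounds above in the norms with second subscript $2$ or $\infty$ remain valid.

Let $(U',\ell',g',V')$ be a second quadruple on $I$. We assume that $U'$ and $V'$ satisfy the boundary conditions, and that the equations in \eqref{lg} and \eqref{V} hold with additional sources $\psi$ for $g'$ and $\Psi$ for $V'$. Write $\delta F=F-F'$, and put
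\[
N(W)=\norm W_{q,*}+\norm{A^{1/2}W_y}_{q,2},\qquad
\mathcal E=\norm{\delta V(t_0)}_q+\norm\Psi_{q,2}+\norm\psi_{q,2}.
\]

\begin{proposition}\label{prdiff}
Suppose that $\delta\ell=\delta g=0$ at $t=t_0$, and that
\[
R+\mathcal X(U')+\mathcal X(V')+\nn{\ell'}_{s-1,\infty}+|g'|_{q,\infty}\le L .
\]
If $\gamma\ge C_R$ and $\gamma_1\ge C_L$, then
\[
N(\delta V)\le\tfrac12N(\delta U)+C_L\mathcal E,\qquad
\norm{\delta\ell}_{q-1/2,*}+\norm{\delta g}_{q-1,*}\le C_L\big(N(\delta U)+\mathcal E\big).
\]
\end{proposition}

\begin{proof}
Write $N=N(\delta U)$. We use Lemma \ref{leen} and the first inequality of \eqref{p0} repeatedly.

From $D\delta\ell=\dv\delta u-\delta u\cdot\nabla\ell'$ we get $\norm{\delta\ell}_{q-1/2,*}\le C_L\gamma_1^{-1}N$. Since $\norm{\delta(a^2)}_q\le C_L\norm{\delta\ell}_q$ and $\delta P=(a^2-1)\delta U_y+\delta(a^2)U'_y$, it follows from \eqref{e1} that
\begin{equation}\label{dP}
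\norm{A^{1/2}\delta P}_{q,2}\le(C_R\gamma^{-1}+C_L\gamma_1^{-1})N,\qquad\norm{A^{1/2}\delta K}_{q,2}\le C_LN .
\end{equation}
Hence the right side of
\[
D\delta g=-\delta u\cdot\nabla g'-\mu\big(\dv\delta K^f-\delta K^f\cdot\nabla\ell-K'^f\cdot\nabla\delta\ell\big)-\psi
\]
is at most $C_L(N+\mathcal E)$ in $\norm\cdot_{q-3/2,2}$. This gives the estimate on $\delta g$.

The equation for $\delta V$ is
\begin{align*}
\mathcal L\delta V={}&-\delta u\cdot\nabla V'+\delta f\cdot\nabla(V')^\sharp+\delta g\,(U'_y)^\sharp-A\ell_y\delta K-\Psi\\
&+A\,\partial_y\delta P+g\,\delta U_y^\sharp-A\,\delta\ell_y\,K' .
\end{align*}
Call a term \emph{admissible} if its norm $\norm\cdot_{q-1/2,2}$ is at most $C_L(N+\mathcal E)$. The first line of the right side is admissible, and so is $g\,\delta U_y^+$. In the equation for $\delta V^+$ we write
\[
g\,\delta U_y^-=\partial_y(g\,\delta U^-)-\theta_1\delta U^--\sqrt\mu\,\theta_2\,\delta U^- .
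\]
Here $g\,\delta U^-$ vanishes on $y=0$, and $\norm{g\,\delta U^-}_{q,2}\le C_L\gamma_1^{-1/2}N$. The other two terms are admissible by \eqref{e3}. Indeed, the last one occurs only in case (V), where $\sqrt\mu\,|\delta f|_{q-1/2,2}\lesssim N$ by \eqref{emb}.

It remains to treat $A\,\delta\ell_yK'$. In case (V) we have
\[
D\delta\ell_y=\dv\delta u_y-u_y\cdot\nabla\delta\ell-\delta u_y\cdot\nabla\ell'-\delta u\cdot\nabla\ell'_y .
\]
The right side is at most $C_LN$ in $\norm\cdot_{q-3/2,2}$; for the last term we use $|\delta u|_{q-3/2,2}\lesssim N$. Thus $\norm{\delta\ell_y}_{q-1/2,2}\le C_LN$, and $A\,\delta\ell_yK'$ is admissible. In case (I) we write
\[
\delta\ell_yK'^f=\partial_y(\delta\ell\,K'^f)-\delta\ell\,\partial_yK'^f .
\]
The last term is admissible, because $|\partial_yK'^f|_{q,2}\le C_L$ by \eqref{emb} with $\varphi=1$. The function $\delta\ell\,K'^f$ vanishes on $y=0$, and its norm $\norm\cdot_{q,2}$ is at most $C_L\gamma_1^{-1}N$.

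Lemma \ref{leen} and \eqref{dP} now give $N(\delta V)\le(C_R\gamma^{-1}+C_L\gamma_1^{-1/2})N+C_L\mathcal E$.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}\label{subend}

\emph{Existence.} The set of $U$ satisfying Assumption \ref{ass} is complete for the distance $N(U-U')$, by weak lower semicontinuity of $\mathcal X$. The map $U\mapsto V$ sends this set into itself. We apply Proposition \ref{prdiff} with $I=[0,T]$, $\rho_1=\rho_0$, $\gamma_1=\gamma$ and $L=C_R$. It shows that the map is a contraction once $\gamma$ is large in terms of $R$. The fixed point solves \eqref{loc} and satisfies \eqref{class} with $\rho=\rho_0/2$. Lemma \ref{leeq} turns it into a solution of \eqref{mhd}. In case (V), neither $R$ nor $\gamma$ depends on $\mu\in[0,\mu_*]$.

\emph{Uniqueness.} Let $(U',\ell',g')$ come from another Gevrey solution, with radius $\rho'$. Choose $0<\rho_1<\min(\rho',\rho_0/2)$. On every interval of length at most $\rho_1/(2\gamma_1)$, the bound in Proposition \ref{prdiff} holds with $V'=U'$ and with $L$ independent of $\gamma_1$ and of the interval. Take $\gamma_1\ge C_L$. If the two solutions agree at the left endpoint, then $N(\delta U)\le\frac12N(\delta U)$, so they agree on the interval. Finitely many such intervals cover $[0,T]$.

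\emph{Dependence on the data.} Let $(U',\ell',\hat g)$ be the solution for other data, with normal field $h_0+\eta$ at $t=0$. Apply Proposition \ref{prdiff} with $V=U$, $V'=U'$ and
\[
g'=\hat g-\eta,\qquad\Psi=\eta\,(U'_y)^\sharp,\qquad\psi=-u'\cdot\nabla\eta .
\]
By \eqref{data} and \eqref{p0}, $\mathcal E$ is at most $C_R$ times the distance between the data.

\emph{The limit $\mu\to0$.} Apply Proposition \ref{prdiff} to the system with zero resistivity. The first quadruple is the non-resistive solution, and the second is the solution with resistivity $\mu$. Then
\[
\Psi=\big(0,\ \mu(\partial_yK'^f-\ell'_yK'^f)\big),\qquad\psi=-\mu\Gamma' ,
\]
and \eqref{e1}, \eqref{e2} give $\mathcal E\le C_R\sqrt\mu$. Both theorems are proved. \qed

\section{MHD boundary layer with general outer flow}\label{secout}

We now prove Theorem \ref{th3}. We rescale $z$ as before, decreasing $\rho_0$ if necessary. The term $-\nabla\mathsf p$ is added to the right side of the first equation of \eqref{loc}, and the proof of Lemma \ref{leeq} is unchanged. The new feature is that $g$ grows linearly in $y$.

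\emph{Step 1: the background.} Let $D^e=\partial_t+u^e\cdot\nabla$, and solve $D^e\ell^e=\dv u^e$ and $D^eg^e_0=D^eg_1^e=0$ with
\[
\ell^e(0)=0,\qquad g_0^e(0)=-\int_0^\infty\dv\big(f_0-f^e(0)\big)dz,\qquad g^e_1(0)=-\dv f^e(0).
\]
By Lemma \ref{leen} without the variable $y$, these functions have Gevrey radius at least $3\rho_0/2$ for a short time. Let $\chi(y)$ be smooth, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$, and set
\[
\bar U=\chi\,(u^e,f^e),\qquad\bar\ell=\chi\ell^e,\qquad\bar g=\chi\,(g^e_0+yg^e_1).
\]
By \eqref{ber}, this triple solves the equations in \eqref{loc} for $y\ge2$. Put
\[
\tilde U=U-\bar U,\qquad\tilde V=V-\bar U,\qquad\tilde\ell=\ell-\bar\ell,\qquad\beta=g-\bar g .
\]
The solution class in Theorem \ref{th3} is \eqref{class} with $U,\ell,g-h_0$ replaced by $\tilde U,\tilde\ell,\beta$, and with $\Lambda$ replaced by $\Lambda+y^2$. The iteration \eqref{lg}, \eqref{V} becomes
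\begin{equation}\label{out}
\begin{gathered}
D\tilde\ell=\dv\tilde u-\tilde u\cdot\nabla\bar\ell+r_1,\qquad D\beta=-\tilde u\cdot\nabla\bar g-\mu\Gamma+r_2,\\
\mathcal L\tilde V=gU_y^\sharp+AQ-\tilde u\cdot\nabla\bar U+\tilde f\cdot\nabla\bar U^\sharp+r_3 .
\end{gathered}
\end{equation}
The residuals $r_i$ are given functions, smooth in $y$, supported in $y\le2$, and of Gevrey radius larger than $\rho_0$, uniformly in $\mu$. For $y\ge2$ we have $\beta(0)=\int_y^\infty\dv(f_0-f^e(0))\,dz$, which has Gaussian decay.

\emph{Step 2: the weights.} Define all the norms with
\[
M_p=(\Lambda+y^2)^pe^{\rho(t)(\Lambda+y^2)} .
\]
Then $\nn{\tilde U(0)}_s$, $\nn{\beta(0)}_s$, $|\tilde U_y(0)|_q$ and $|\beta_y(0)|_q$ are finite. A tangential derivative still costs $3/2$ in the index, and multiplication by $\comi y$ costs $1/2$. We check that the tools of Section \ref{seczero} survive.

The symbols satisfy $|\partial_yM_p|\lesssim M_{p+1/2}$ and are comparable for different $y\in[0,1]$. So \eqref{emb} and \eqref{hardy} persist. The proofs of \eqref{para} and of the commutator bound in Lemma \ref{leen} are carried out at fixed $y$, and apply with $\lambda+y^2$ in place of $\lambda$. Furthermore,
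\[
M_p(k,y)\lesssim\lambda(k-l)^pe^{\rho\lambda(k-l)}M_p(l,y).
\]
Hence $\bar U$, $\bar g/\comi y$, $\bar g_y$ and their derivatives are bounded multipliers in all four norms. So are $\bar\ell$ and $e^{2\bar\ell}-1$, with norm $O(T)$. The same inequality, used in the region $|k-l|>|l|/2$, gives the commutator bound for the coefficient $\bar U$. Since $\bar U_y$ has compact support in $y$, the function $U_y$ obeys the same bounds as $\tilde U_y$.

In Lemma \ref{leen}, the integration by parts in $y$ produces an extra term, bounded by
\[
C\norm F_{p+1/2}\big(\norm{B^{1/2}F_y}_p+\norm H_p\big),
\]
which is absorbed for large $\gamma$. In the approximation argument we also replace $y^2$ by $\min(y,n)^2$. Thus Lemmas \ref{leen} and \ref{lelin} remain true. Finally, for $0\le\tau<t\le T$,
\[
\rho(t)y^2-\rho(\tau)\tilde y^2\le\frac{2(y-\tilde y)^2}{\gamma(t-\tau)},\quad\text{so}\quad
M_q(t,k,y)\lesssim e^{\frac{3(y-\tilde y)^2}{\gamma(t-\tau)}}M_q(\tau,k,\tilde y).
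\]
For large $\gamma$ the heat kernels absorb this factor. So the bounds \eqref{heat} hold in the weighted norms, up to a constant.

\emph{Step 3: the sources.} Assume $\mathcal X(\tilde U)\le R$. In each product in Section \ref{seczero} we split the coefficient into its background and its decaying part, using
\[
a^2-1=(e^{2\bar\ell}-1)+e^{2\bar\ell}(e^{2\tilde\ell}-1).
\]
The decaying parts are estimated as before. The background parts vanish near the wall and, except for $\bar g$, are the multipliers just described. The new terms in \eqref{out} that do not contain $\bar g$ are bounded by $C_R$ in $\nn\cdot_{s,\infty}$, and their $y$-derivatives are bounded in $|\cdot|_{q,\infty}$. Their $L^2$ norms in time are therefore $O(\gamma^{-1/2})$, which suffices in every estimate.

It remains to list the terms containing $\bar g$, each of which costs an extra $1/2$. In Proposition \ref{prlg}, now stated for $\tilde\ell$, $e^{2\tilde\ell}-1$, $\beta$ and $\beta_y=\theta_1+\sqrt\mu\,\theta_2$, we use
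\[
\nn{\tilde u\cdot\nabla\bar g}_{s-1/2,\infty}\le C_R,\qquad\text{and in case (V)}\quad|\partial_y(\tilde u\cdot\nabla\bar g)|_{q,2}\le C_R .
\]
In Proposition \ref{prV} we use
\[
\nn{\bar gU_y^+}_{s-1/2,2}\le C_R\nn{U_y^+}_{s,2}\le C_R,\qquad
[\bar gU_y^-]_{s-1,2}\le C_R[U_y]_{s-1/2,2}\le C_R\gamma^{-1/2}.
\]
For the first decomposition there, we write $\bar g\tilde U_y^-=\partial_y(\bar g\tilde U^-)-\bar g_y\tilde U^-$. The last term and $\bar g\bar U_y^-$ go into $G_0$. The function $\bar g\tilde U^-$ goes into $H_0$, since
\[
\norm{\bar g\tilde U^-}_{s,2}\le C_R\norm{\tilde U}_{s+1/2,2}\le C_R\gamma^{-1/2}.
\]
In Proposition \ref{prinf} we use $\norm{\bar gf_y}_{q,\infty}+|\bar gu_{yy}|_{q,2}\le C_R$. In Proposition \ref{prdiff} we use
\[
\norm{\delta u\cdot\nabla\bar g}_{q-3/2,2}+\norm{\bar g\,\delta U_y^+}_{q-1/2,2}\le C_RN,\qquad
\norm{\bar g\,\delta U^-}_{q,2}\le C_R\gamma_1^{-1/2}N .
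\]
So Theorem \ref{thap} and Proposition \ref{prdiff} hold for \eqref{out}. The arguments of Subsection \ref{subend} for existence, uniqueness and the limit $\mu\to0$ now prove Theorem \ref{th3}. \qed

\section{The solution space and the Gevrey index}\label{seclast}

The solutions of \cite{LY} have the property that
\begin{equation}\label{eul}
\partial_x^\alpha\partial_z^j(u,w,f,h)\in L^\infty([0,T]\times\mathbb R^d_+)\quad\text{for all }\alpha\text{ and }j\le2 .
\end{equation}
This cannot be required when one diffusion is missing.

\begin{proposition}\label{prloss}
Let $\nu\mu=0$ and let the outer flow be zero. There are data, analytic in $x$, of class $H^8$ in $z$ and compactly supported in $z>0$, for which \eqref{mhd} has no solution satisfying \eqref{eul} for any $T>0$.
\end{proposition}

\begin{proof}
Let $c_1,c_2$ have compact support in $(0,\infty)$, be smooth for $z\ne1$, and equal $|z-1|^{17/2}$ near $z=1$. Choose them so that $\int_0^1c_1\ne0$ and $\int_0^1c_2=0$. Let $u_0=e^{-|x|^2}c_1(z)e_1$. Let $f_0=0$ if $\nu=0$, and $f_0=e^{-|x|^2}c_2(z)e_1$ otherwise.

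Suppose that a solution satisfying \eqref{eul} exists. For small $t$, the flow $(X,X_d)$ of $(u,w)$ is a diffeomorphism that is $C^1$-close to the identity. Let $y(t,x,z)$ be the initial height of the particle located at $(x,z)$ at time $t$. The surface $\{y=1\}$ is a $C^1$ graph
\[
z=1-t\,\partial_{x_1}\big(e^{-|x|^2}\big)\int_0^1c_1\,d\tilde z+o(t),
\]
locally uniformly in $x$. Hence for small $t>0$ it contains a point $(x_*,z_*)$ where $\partial_{x_1}y\ne0$.

If $\nu=0$, then $(f,h)$ is a bounded solution of the linear induction equation with zero data, so it vanishes. Then $u$ is constant along the flow, and $|u|\asymp|y-1|^{17/2}$ near $(x_*,z_*)$. If $\nu>0$, then $\mu=0$ and the field is frozen into the flow:
\[
f(t,X,X_d)=(f_0\cdot\nabla+h_0\partial_z)X .
\]
Since $h_0=O(|z-1|^{19/2})$, we get $|f|\asymp|y-1|^{17/2}$ near $(x_*,z_*)$. In either case one of $u,f$ has modulus comparable to $|\tau|^{17/2}$ on the line $(x_*+\tau e_1,z_*)$. By Taylor's formula this is impossible for a smooth function of $\tau$.
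\end{proof}

\begin{remark}\label{remmode}
The loss of $2/3$ of a derivative is present in the equations themselves. Take $d=2$, $\nu=0$, $\mu=1$, and linearize \eqref{loc} on the whole line $y\in\mathbb R$ about the steady state $(u,f,\ell,g)=(0,y,0,0)$:
\[
\partial_tu=y\partial_xf+g,\quad\partial_tf=y\partial_xu+f_{yy}+\ell_y,\quad\partial_t\ell=\partial_xu,\quad\partial_tg=-\partial_x(f_y+\ell).
\]
With $\omega=|k|^{2/3}$, this system has the solution
\[
\ell=e^{ikx+\omega t-\omega y^2/2},\qquad u=\frac{\omega}{ik}\,\ell,\qquad f=0,\qquad g=\omega u ,
\]
which also satisfies the linearized constraint $\partial_x(f-y\ell)+g_y=0$. It is the resistive internal kink mode of plasma physics \cite{Co}. The steady state lies outside our function spaces, so this computation is not a proof of ill-posedness for $\sigma>3/2$.
\end{remark}

\begin{remark}
The excluded case $\nu=\mu=0$ is of a different nature. There $\ell$ decouples from \eqref{loc}, and $(u,f,g)$ solves a symmetric hyperbolic system in $(x,y)$, for which Sobolev spaces are the natural setting. Compare \cite{RW}.
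\end{remark}

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem{Co} B. Coppi, R. Galv\~ao, R. Pellat, M. N. Rosenbluth and P. H. Rutherford, Resistive internal kink modes, \emph{Sov. J. Plasma Phys.} 2 (1976).

\bibitem{DG} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, \emph{Ann. PDE} 5 (2019).

\bibitem{DM} B. Di Martino, C. El Hassanieh, E. Godlewski, J. Guillod and J. Sainte-Marie, Hyperbolicity of a semi-Lagrangian formulation of the hydrostatic free-surface Euler system, arXiv:2308.15083.

\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{GP} D. G\'erard-Varet and M. Prestipino, Formal derivation and stability analysis of boundary layer models in MHD, \emph{Z. Angew. Math. Phys.} 68 (2017).

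\bibitem{LMY} W.-X. Li, N. Masmoudi and T. Yang, Well-posedness in Gevrey function space for 3D Prandtl equations without structural assumption, \emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{LX} W.-X. Li and R. Xu, Well-posedness in Sobolev spaces of the two-dimensional MHD boundary layer equations without viscosity, arXiv:2106.01563.

\bibitem{LY} W.-X. Li and T. Yang, Well-posedness of the MHD boundary layer system in Gevrey function space without structural assumption, \emph{SIAM J. Math. Anal.} 53 (2021); arXiv:2009.06513.

\bibitem{LWXY} C.-J. Liu, D. Wang, F. Xie and T. Yang, Magnetic effects on the solvability of 2D MHD boundary layer equations without resistivity in Sobolev spaces, \emph{J. Funct. Anal.} 279 (2020).

\bibitem{LXY2} C.-J. Liu, F. Xie and T. Yang, A note on the ill-posedness of shear flow for the MHD boundary layer equations, \emph{Sci. China Math.} 61 (2018).

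\bibitem{LXY} C.-J. Liu, F. Xie and T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory, \emph{Comm. Pure Appl. Math.} 72 (2019).

\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{RW} M. Renardy and X. Wang, Well-posedness of boundary layer equations for time-dependent flow of non-Newtonian fluids, arXiv:1202.0685.

\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space I, \emph{Comm. Math. Phys.} 192 (1998).

\bibitem{TW} Z. Tan and Z. Wu, Global small solutions of MHD boundary layer equations in Gevrey function space, arXiv:2209.10186.

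\bibitem{Za} V. E. Zakharov, Benney equations and quasiclassical approximation in the method of the inverse problem, \emph{Funct. Anal. Appl.} 14 (1980).

\bibitem{ZW} M. Zhang and Z. Wu, Linear ill-posedness of three-dimensional MHD boundary layer equations, arXiv:2609.14532.

\end{thebibliography}

\end{document}
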